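\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem*{maintheo}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\def\F{\mathbb{F}} \def\bG{\mathbf{G}}
\def\SL{\mathrm{SL}} \def\GL{\mathrm{GL}} \def\PSL{\mathrm{PSL}}
\def\PGL{\mathrm{PGL}} \def\SU{\mathrm{SU}} \def\PSU{\mathrm{PSU}}
\def\Sp{\mathrm{Sp}} \def\PSp{\mathrm{PSp}} \def\SO{\mathrm{SO}}
\def\POmega{\mathrm{P}\Omega}

\begin{document}

\title[Almost cyclic elements: a short proof]{A short proof of the theorem on
almost cyclic elements of finite groups of Lie type in cross characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

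\begin{abstract}
Di Martino, Pellegrini and Zalesski proved that, apart from $\PSL_2(q)$ and an
explicit finite list of groups, an automorphism of prime-power order greater
than $2$ of a simple group of Lie type can be almost cyclic in cross
characteristic only if it is semisimple and the representation is a Weil
representation. We give a short proof which, given standard published tables,
can be checked by hand. We also restore a group, $\PSU_4(3)$, which is missing
from the list in their summary statement.
\end{abstract}

\maketitle

\section{Introduction}

A square matrix is \emph{cyclic} if its minimal and characteristic polynomials
are equal. It is \emph{almost cyclic} if it is similar to
$\diag(\lambda\cdot\mathrm{Id},M_1)$ with $M_1$ cyclic, where either block may
be absent. Reflections, transvections and matrices with simple spectrum are all
of this kind.

Di Martino, Pellegrini and Zalesski have studied the finite irreducible linear
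groups containing such matrices. The sporadic groups are treated in
\cite{DPZ14}. For groups of Lie type in cross characteristic, unipotent
elements are treated in \cite{DZ12}, semisimple elements in Weil
representations in \cite{DZ18}, and the general case in \cite{DPZ}. The proof
in \cite{DPZ} is divided according to the type of the group, the prime and the
kind of automorphism, and it settles many individual groups by computer. Our
purpose is to give a simpler proof of the main result of that paper.

As in \cite{DPZ}, a group of Lie type comes with its defining characteristic,
and the groups $\PSp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ and ${}^2F_4(2)'$ are
included.

\begin{maintheo}
Let $L\ne\PSL_2(q)$ be a finite simple group of Lie type in characteristic $r$.
Let $g\in\Aut L$ have order a power of a prime $p$, with $g^2\neq1$, and put
$G=\langle L,g\rangle$. Suppose that $\phi(g)$ is almost cyclic, where $\phi$
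is an irreducible projective representation of $G$, non-trivial on $L$, over an
algebraically closed field $\F$ of characteristic $\ell\ne r$. Then one of the
following holds:
\begin{itemize}
\item[(1)] $L$ is $\PSL_n(q)$ or $\PSU_n(q)$ with $n\ge3$, or $\PSp_{2n}(q)$
with $n\ge2$ and $q$ odd; $\phi_{|L}$ is an irreducible Weil representation;
and $g$ is semisimple, that is, inner-diagonal of order prime to $r$;
\item[(2)] $L$ belongs to the set
\[
\begin{array}{r@{}l}
\mathcal L=\{&\PSL_3(2),\ \PSL_3(4),\ \PSL_4(2),\ \PSU_3(3),\ \PSU_3(4),\
\PSU_4(2),\\
&\PSU_4(3),\ \PSU_5(2),\ \PSp_4(2)',\ \PSp_4(3),\ \PSp_4(4),\ \PSp_6(2),\\
&\POmega_8^+(2),\ {}^2B_2(8),\ G_2(2)',\ G_2(3),\ G_2(4),\ {}^2G_2(3)'\}.
\end{array}
\]
\end{itemize}
\end{maintheo}

\begin{rem}
The group $\PSU_4(3)$ is absent from the list in the Main Theorem of
\cite{DPZ}, although it appears in items (32) and (33) of Theorem 9.1 there. It
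cannot be omitted. It has a complex projective representation of degree $6$ in
which an element of order $7$ has six distinct eigenvalues \cite{Atl}, whereas
its Weil representations have degrees $20$ and $21$. We do not reprove the
supplementary results of \cite{DPZ}, which concern involutions, $\PSL_2(q)$ and
the individual examples with $L\in\mathcal L$.
\end{rem}

Three points shorten the proof. First, we estimate ranks for the element
$h=g^{|g|/p}$ of prime order rather than for $g$. This replaces $|g|-1$ by
$|g|-|g|/p$ in the basic dimension bound, and it allows us to pass to any
simple subgroup containing $h$. Secondly, one lemma bounds $|g|$ for all types
and all automorphisms (Section \ref{orders}). Thirdly, a trace inequality
disposes of $r$-elements in Weil representations (Section \ref{weil}). The
other representations are then excluded by one table (Section \ref{generic}),
except for ten groups (Section \ref{small}). The case $p=\ell$ needs separate
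attention only for $\PSL_3(3)$.

Like \cite{DPZ}, we compare generation by conjugates with lower bounds for
degrees, and we quote the same literature for both. The passage from $g$ to $h$
occurs in \cite{DPZ} for the single group $\PSU_9(2)$. The descent to a
subfield in Section \ref{orders} is a standard device; see \cite{GMPS}.
Bounding eigenspaces by character values is also standard; compare \cite{KT}.
No result proved in \cite{DPZ}, and no earlier classification of almost cyclic
elements, is used. Facts about individual groups come from the tables
\cite{Atl,MAtl,Web,HM2}; we need no further machine computation.

\begin{notation}
We write $\phi:G\to\PGL(V)$ and
\[
m=|g|,\qquad h=g^{m/p},\qquad N=m-m/p.
\]
For $x\in G$, we denote by $\tilde x$ a preimage of $\phi(x)$ in $\GL(V)$, and
we put $\nu(x)=\min_{\lambda\in\F}\rank(\tilde x-\lambda)$. The least number of
$L$-conjugates of $x\ne1$ generating $\langle L,x\rangle$ is $\alpha(x)$. We
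call $x\in L$ \emph{regular semisimple} if $r\nmid|C_L(x)|$.

The untwisted Lie rank of $L$ is $l$, and its field parameter is $q=r^f$, so
that ${}^3D_4(q)\subset D_4(q^3)$ and ${}^2B_2(q)\subset B_2(q)$. The group of
inner-diagonal automorphisms is $D$; see \cite[\S2.5]{GLS} for the structure of
$\Aut L$. Finally, $\Phi_j$ is the $j$-th cyclotomic polynomial.
\end{notation}

\section{Preliminaries}

From now on we assume the hypotheses of the Main Theorem, and that
$L\notin\mathcal L$.

\subsection{Ranks and traces}

\begin{lemma}\label{rank}
\begin{itemize}
\item[(1)] If $j$ divides $m$, then $\nu(g^j)\le m-j$. In particular,
$\nu(h)\le N$.
\item[(2)] Let $p\ne\ell$ and $1\ne x\in\langle g\rangle$. Let $\chi(x)$ be the
(Brauer) character value, on an $x$-stable subspace $W$, of a preimage
$\tilde x$ of finite order. Then $\dim W-|\chi(x)|\le m$.
\end{itemize}
\end{lemma}

\begin{proof}
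Scale $\tilde g$ so that $\tilde g^m=1$ and its scalar block, if present, is the
identity. Then $V$ is the direct sum of a trivial
$\langle\tilde g\rangle$-module and a quotient of the regular module. On the
regular module $\tilde g^j-1$ has rank $m-j$, which gives (1).

In (2) we may take $\tilde x=\tilde g^j$ with $m\nmid j$. Every eigenvalue
$\zeta\ne1$ of $\tilde g$ is simple, so
\[
\dim W-\operatorname{Re}\chi(x)\le
\sum_{\zeta^m=1}(1-\operatorname{Re}\zeta^j)=m.\qedhere
\]
\end{proof}

The next lemma is the usual eigenspace argument (compare
\cite[Lemma 2.4]{DPZ}), stated for subgroups.

\begin{lemma}\label{gen}
Suppose that $k$ conjugates of $x\in G$ generate a group containing a
non-abelian simple subgroup $K$ of $L$. Then $K$ has a non-trivial irreducible
projective $\F$-representation of degree at most $k\nu(x)$. If $K=L$, then
$\dim V\le k\nu(x)$.
\end{lemma}

\begin{proof}
Choose preimages $x_1,\dots,x_k$ of the conjugates with $\rank(x_i-1)=\nu(x)$,
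and put $U=\sum(x_i-1)V$. The group $\langle x_1,\dots,x_k\rangle$ acts
trivially on $V/U$. It contains the derived group $\tilde K$ of the preimage of
$\phi(K)$. As $\tilde K$ is quasi-simple, it has a non-trivial composition
factor on $V$, which must occur in $U$. If $K=L$, no composition factor is
trivial, by Clifford's theorem, so $U=V$.
\end{proof}

\subsection{Generation by conjugates}

Define $a=a(L)$ as follows. For $\PSL_3(q)$ and $\PSU_3(q)$ let $a=3$. For
$\PSL_4(q)$, $\PSU_4(q)$, $\PSp_4(q)$ let $a=4,6,5$, respectively. For the other
classical groups let $a$ be the dimension of the natural module, except that
$a=2n+1$ for $\Sp_{2n}(q)$ with $q$ even. For the exceptional groups let
$a=l+3$, except that $a=8$ for $F_4(q)$.

\begin{propo}[{\cite[Lemmas 3.1--3.4, Theorems 4.1, 4.2, 5.1]{GS}}]\label{GS}
Let $x$ be an automorphism of prime order of the simple group in question.
\begin{itemize}
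\item[(1)] For $L$ we have $\alpha(x)\le a$, unless $x$ is an involutory graph
or graph-field automorphism of $\PSL_3(q)$ or $\PSL_4(q)$. For $\Sp_{2n}(q)$
with $n\ge3$ and $q$ even, $\alpha(x)\le2n$ unless $x$ is a transvection.
\item[(2)] For $\PSL_2(q)$ with $q\ge8$, $q\ne9$, we have $\alpha(x)\le4$.
Moreover $\alpha(x)\le3$ if $x$ is inner, and $\alpha(x)=2$ if $|x|$ is odd.
\item[(3)] For $\PSU_3(3)$ we have $\alpha(x)\le4$, and $\alpha(x)\le3$ if
$|x|$ is odd.
\end{itemize}
\end{propo}

As $m>2$, either $h$ has odd order or it is a square in $\Aut L$. So it is not
one of the exceptions in (1), and Lemmas \ref{rank} and \ref{gen} give
\begin{equation}\label{key}
\dim V\le\alpha(h)N\le aN.
\end{equation}
We also use the following consequence of theorems of Gow \cite{Gow} and of
Guralnick and Kantor \cite{GK}.

\begin{propo}[{\cite[Lemma 2.8]{DZ18}}]\label{reg}
A simple group of Lie type is generated by three conjugates of any regular
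semisimple element.
\end{propo}

\section{The order of a $p$-element of $\Aut L$}\label{orders}

For $p\ne r$, let $e$ be the order of $q$ modulo $p$ (modulo $4$ if $p=2$), and
let $w=w(q)$ be the $p$-part of $\Phi_e(q)$. We recall some elementary facts.
Replacing $q$ by $q^p$ multiplies $w$ by $p$ and does not change $\deg\Phi_e$.
The numbers $\Phi_j(q)$ divisible by $p$ are those with $j=ep^i$ (with $j=2^i$
if $p=2$), and only $\Phi_e(q)$ can be divisible by $p^2$. Any $s+1$ of these
polynomials $\Phi_j$ have total degree at least $p^s\deg\Phi_e$.

\begin{lemma}\label{ord}
\begin{itemize}
\item[(1)] If $p=r$, then $m\le|gD|\cdot r^u$, where $|gD|$ is the order of $g$
modulo $D$ and $r^u$ is the least power of $r$ not smaller than the Coxeter
number of the untwisted root system.
\item[(2)] If $p\ne r$, then $m\le p^sw$, where $s=0$ or
$p^s\deg\Phi_e\le l^*$. Here $l^*=l$, except that for $p=2$ we put $l^*=l+1$ in
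type $A_l$ and $l^*=2l$ in types $D_l$, $E_6$, $G_2$ (twisted or not).
\end{itemize}
\end{lemma}

\begin{proof}
Unipotent elements have order at most $r^u$ \cite{Te}, which gives (1).

For (2), let $\bG$ be the adjoint simple algebraic group associated with $L$.
First let $\tau$ be a Frobenius endomorphism of $\bG$ relative to a field
$\F_{q_0}$, and let $T$ be a $\tau$-stable torus. Then $\tau$ acts on the
character group $X$ of $T$ as $q_0\theta$, with $\theta$ of finite order, and
$T^\tau\cong X/(q_0-\theta^{-1})X$. This group is annihilated by $\mu(q_0)$,
where $\mu$ is the minimal polynomial of $\theta^{-1}$. Now $\mu$ is a product
of distinct cyclotomic polynomials and has degree at most $\dim T$. So the
facts recalled above, applied to $q_0$, show that every $p$-element
$z\in T^\tau$ satisfies
\begin{equation}\label{torus}
|z|\le p^sw(q_0),\quad\text{where $s=0$ or $p^s\deg\Phi_e\le\dim T$.}
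\end{equation}

The automorphism group of a Suzuki or Ree group embeds in the group of inner
and field automorphisms of the corresponding untwisted group, so we may ignore
these groups. If $g$ involves an exceptional graph automorphism, then $p=2$ and
$L=G_2(3^f)$; here we apply what follows to $g^2$, which accounts for $l^*=2l$.

Otherwise $D=\bG^F$ for a Frobenius endomorphism $F$ relative to $\F_q$. Let
$k$ be the order of the image of $g$ in $\mathrm{Gal}(\F_q/\F_r)$, and write
$q=q_0^k$. After changing the generator of $\langle g\rangle$, we may assume
that $g$ is induced by a Frobenius endomorphism $\tau$, relative to $\F_{q_0}$,
which commutes with $F$. Then $y=\tau^kF^{-1}$ is an automorphism of the
algebraic group $\bG$ which commutes with $\tau$ and induces $g^k$ on $L$. Hence
$m=k|y|$, while $kw(q_0)=w$.

If $y$ is inner, it is a semisimple element of $\bG^\tau$. It lies in a
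$\tau$-stable maximal torus, and \eqref{torus} gives the result with $l$ in
place of $l^*$.

If $y$ is outer, it induces a symmetry of order $p$ of the Dynkin diagram, with
$l'$ orbits on the nodes, say. Being semisimple, $y$ is conjugate to $t\gamma$,
where $\gamma$ is the standard graph automorphism and $t$ lies in the standard
maximal torus $T_0$ \cite[7.5]{St}. As $T_0=C_{T_0}(\gamma)^\circ[T_0,\gamma]$,
we may take $t\in C_{T_0}(\gamma)^\circ$. This is a maximal torus of
$C_\bG(t\gamma)^\circ$ \cite[\S8]{St}; it has dimension $l'$ and contains
$(t\gamma)^p=t^p$. Thus $y^p$ is a central element of the $\tau$-stable
reductive group $C_\bG(y)^\circ$, and so lies in a $\tau$-stable torus of
dimension $l'$. Here $p\le3$, so $\deg\Phi_e=1$, and \eqref{torus} gives
$m\le p^{s+1}w$ with $p^s\le l'$. If $p=2$, then $2^{s+1}\le2l'\le l^*$. If
$p=3$, then $l=4$, $l'=2$ and $3^{s+1}=3\le l^*$.
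\end{proof}

\section{Weil representations of $\PSL_n(q)$, $\PSU_n(q)$ and
$\PSp_{2n}(q)$}\label{weil}

The Weil modules of $\SL_n(q)$, $\SU_n(q)$ and $\Sp_{2n}(q)$, $q$ odd, are the
non-trivial composition factors of the complex Weil representations, reduced
modulo $\ell$ if $\ell>0$. We use the following standard facts
\cite{Ge,GT,HM1,GMST}. Let $\chi$ be the (Brauer) character of a Weil module,
and let $x$ be a unipotent element, possibly $1$, whose fixed space on the
natural module has dimension $c$. In the three cases, respectively,
\begin{equation}\label{values}
\begin{aligned}
&\chi(x)=\tfrac{q^c-1}{q-1}-\varepsilon, &&\varepsilon\in\{0,1,2\};\\
&\chi(x)=(-1)^n\big(\tfrac{(-q)^c-1}{q+1}+\varepsilon\big),
&&\varepsilon\in\{0,1\};\\
&|\chi(x)|\le\tfrac12(q^{c/2}+1), &&\chi(1)=\tfrac12(q^n\pm1).
\end{aligned}
\end{equation}
Here $\varepsilon$ depends only on the module. In the linear and unitary cases
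the Weil modules are $D$-invariant.

\begin{propo}\label{W}
Suppose that $V_{|L}$ has a Weil constituent $W$. Then $p\ne r$, $g\in D$ and
$V=W$.
\end{propo}

\begin{proof}
By \eqref{values}, $\dim W$ is at least $\frac{q^n-1}{q-1}-2$,
$\frac{q^n-q}{q+1}$ or $\frac{q^n-1}2$, respectively. If $h\notin D$, then $m$
divides $2f$, so $aN\le af<\dim W$, contrary to \eqref{key}. Hence $h\in D$.

\smallskip
(A) \emph{Suppose that $p=r$.} Then $h\in L$. For
$1\ne x\in\langle g\rangle\cap L$, Lemma \ref{rank}(2) and \eqref{values} give,
respectively,
\begin{equation}\label{trace}
m\ge\frac{q^n-q^c}{q-1}-2,\qquad m\ge\frac{q^n-q^c}{q+1}-2,\qquad
m\ge\frac{q^n-q^{c/2}}2-1.
\end{equation}
Take $x=h$, so that $c\le n-1$ ($c\le2n-1$ in the symplectic case), and compare
with Lemma \ref{ord}(1). The Coxeter number is $n$ ($2n$ in the symplectic
case), and $|gD|$ is a power of $r$ dividing $2f$. As $L\notin\mathcal L$, the
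only solutions are
\[
(L,m)=(\PSL_5(2),16),\quad(\PSU_6(2),16),\quad(\PSp_6(3),9).
\]
In the first two cases take $x=g^2\in L$. It has order $8$, hence a Jordan block
of size at least $5$, so $c\le n-4$. In the third take $x=g$, which has a block
of size at least $4$, so $c\le3$. Now \eqref{trace} gives $m\ge28$, $m\ge18$
and $m>9$, respectively, a contradiction.

\smallskip
(B) \emph{Suppose that $p\ne r$ is odd.} If $g\notin D$, then $q=q_0^p$ for a
prime power $q_0$. So $q\ge8$, and $q\ge27$ if $q$ is odd. As $w(q_0)$ divides
one of $q_0^{(p-1)/2}\pm1$, we have
\[
w=pw(q_0)\le p\big(q_0^{(p-1)/2}+1\big)\le q+1.
\]
Lemma \ref{ord}(2) gives $aN\le al(q+1)<\dim W$, a contradiction. (The closest
case is $\PSU_3(8)$, where $54<56$.) So $g\in D$, which means $g\in L$ in the
symplectic case. Thus $W$ is $g$-invariant, and $V=W$ because $G/L$ is cyclic.

\smallskip
(C) \emph{Suppose that $p=2\ne r$.} Let $b$ be the largest power of $2$ not
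exceeding $n$. By Lemma \ref{ord}(2),
\begin{equation}\label{two}
m\le bw,\qquad\dim V\le abw/2,\qquad w\le q+1.
\end{equation}

For linear and unitary groups this forces $L=\PSL_3(3)$, $m=8$ and
$\dim V\le12$. So $V$ is the non-trivial composition factor of the permutation
module on the $13$ points of the projective plane. The element $g^2\in L$ has
cycle lengths $1,2,2,4,4$ on these points, so its eigenspaces on $V$ have
dimension at most $4$. (For $\ell=2$, note that the permutation module is
$\F\oplus V$.) Hence $\nu(g^2)\ge11-4>m-2$, contrary to Lemma \ref{rank}(1).

Let $L=\PSp_{2n}(q)$. Then $abw/2<q^n-1$ (for $q=5$ use $w=4$), so $V=W$ by
Clifford's theorem. Suppose that $g\notin D$. Then $q$ is a square, so
$w\le q-1$, and \eqref{two} forces $L=\PSp_4(9)\cong\Omega_5(9)$ and $N=8$. On
the $5$-dimensional orthogonal module, $h$ has a non-degenerate eigenspace of
dimension at least $3$. It contains a non-singular vector $v$ with $v^\perp$ of
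minus type. So $h$ induces a non-trivial automorphism of
$K=\Omega_4^-(9)\cong\PSL_2(81)$. By Proposition \ref{GS}(2) and Lemma
\ref{gen}, $K$ has a non-trivial projective representation of degree at most
$32$. But the least such degree is $40$ \cite{LS}. Hence $g\in D$.
\end{proof}

\section{The other representations}\label{generic}

In this section and the next we assume that $V_{|L}$ has no Weil constituent,
and we seek a contradiction. We have $\dim V\ge d$, where $d$ is given in Table
\ref{tab}, with the following exceptions and additions:
\[
\begin{array}{c|cccccc}
L&\PSL_6(2)&\PSL_6(3)&\PSU_6(2)&\Omega_7(3)&F_4(2)&{}^2F_4(2)'\\\hline
d&217&362&56&27&52&26
\end{array}
\]
These bounds, weakened in some rows, are taken from \cite{GT} for linear
groups, \cite{HM1,GMST} for unitary groups and symplectic groups with $q$ odd,
\cite{MMT} for ${}^3D_4(q)$, \cite{LS,SZ,Ho} for the other families, and
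\cite{HM2} for the small groups.

\begin{table}[ht]
\small
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{l|c|c|c|l}
L&a\le&M&d&aM\ge d\text{ only for}\\\hline
\PSL_3(q)&3&\frac{q^2+q+1}{(3,q-1)}&\frac{(q-1)(q^2-1)}{(3,q-1)}&q=3\\
\PSU_3(q)&3&\frac{q^2-q+1}{(3,q+1)}&\frac{(q^2-1)(q+2)}{2(3,q+1)}&\\
\PSL_4(q)&4&q^2+q&(q-1)(q^3-1)/\kappa&q=3\\
\PSU_4(q)&6&q^2&(q^2+1)(q^2-q+1)/\kappa-1&\\
\PSL_n(q),\ n\ge5&n&\frac{q^n-q}{q-1}
 &(q^{n-1}-1)\big(\frac{q^{n-2}-q}{q-1}-1\big)&(5,2),(6,2),(6,3)\\
\PSU_n(q),\ n\ge5&n&\frac{q^n+1}{q+1}
 &\frac{q^{n-2}(q-1)(q^{n-2}-q)}{q+1}&(6,2)\\
\PSp_{2n}(q),\ n\ge2&2n+1&q^n/\kappa&\frac{(q^n-1)(q^n-q)}{2(q+1)}
 &(2,5),(2,8),(3,3),(3,4),\\
&&&&(4,2),(5,2),(6,2)\\
\Omega_{2n+1}(q),\ n\ge3,\ q\text{ odd}&2n+1&q^n/2
 &\frac{(q^n-1)(q^n-q)}{q^2-1}&(3,3)\\
\POmega^\pm_{2n}(q),\ n\ge4&2n&q^n/\kappa&q^{2n-3}+1&(4,2),(4,3),(4,4),\\
&&&&(5,2),(6,2)\\
{}^2B_2(q)&5&q+\sqrt{2q}&(q-1)\sqrt{q/2}&q=32\\
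{}^2G_2(q)&5&3q&q(q-1)&\\
G_2(q)&5&q^2+q&q(q^2-1)&q=5\\
{}^3D_4(q)&7&q^4-q^2&q^5-q^3+q-1&q\le5\\
{}^2F_4(q),\ q\ge8&7&q^4&q^4(q-1)\sqrt{q/2}&\\
F_4(q),\ q\ge3&8&q^4&q^6(q^2-1)&\\
E_l(q),\ {}^2E_6(q)&11&2q^l&q^{l+3}(q^2-1)&
\end{array}
\]
\caption{Bounds for $L\notin\mathcal L$. Here $\kappa=(2,q-1)$, and the pairs
in the last column are $(n,q)$.}\label{tab}
\end{table}

\begin{propo}\label{ten}
The group $L$ is one of
\[
\PSL_3(3),\ \PSL_4(3),\ \PSL_5(2),\ \Omega_8^-(2),\ \Sp_8(2),\ \Sp_{10}(2),\
\Omega_7(3),\ {}^3D_4(2),\ {}^2F_4(2)',\ F_4(2).
\]
\end{propo}

\begin{proof}
If $p\nmid|L|$, then $m$ divides $f$. Otherwise Lemma \ref{ord} leaves four
possibilities.
\begin{itemize}
\item[(i)] $p=r$, and $N\le|gD|(r-1)r^{u-1}$.
\item[(ii)] $e\le2$. Then $N\le l(q+1)$, and $N\le q+1$ in types $A_2$ and
$B_2$.
\item[(iii)] $e\ge3$ and $s\ge1$. Then $p\ge5$, $l\ge10$ and
$N\le l(q+1)^{l/5}$.
\item[(iv)] $e\ge3$, $p\ge5$, and $m$ divides the factor $\Phi_e(q)$ of the
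order formula of $L$.
\end{itemize}
The entry $M$ in Table \ref{tab} is an upper bound for $N$ in case (iv). For
${}^2B_2(q)$ and ${}^2G_2(q)$ we use here that $\Phi_4(q)$, respectively
$\Phi_6(q)$, is the product of the coprime numbers $q+1\pm\sqrt{rq}$. In each
row, $f$ and the bounds in (i)--(iii) are also at most $M$. So $d\le aN\le aM$
by \eqref{key}, and $L$ is $F_4(2)$, ${}^2F_4(2)'$ or a group in the last column
of the table.

Suppose that $L$ is not one of the ten groups in the statement. Factorising the
numbers $\Phi_e(q)$ and using Lemma \ref{ord}, we find that $aN\ge d$ only in
the following cases.
\[
\begin{array}{c|c|c||c|c|c||c|c|c}
L&m&d&L&m&d&L&m&d\\\hline
\PSL_6(3)&121&362&\Omega_8^-(4)&257&1025&{}^3D_4(3)&73&218\\
\PSU_6(2)&11&56&\Omega_{10}^\pm(2)&17,31&129&{}^3D_4(4)&241&963\\
\PSp_4(5)&13&40&{}^2B_2(32)&31,41&124&{}^3D_4(5)&601&3004\\
\POmega_8^-(3)&41&244&G_2(5)&31&120&&&
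\end{array}
\]
In each case $h$ lies in $L$ and its centraliser is a torus. Hence $d\le3N$ by
Proposition \ref{reg} and \eqref{key}, which is false for every entry.
\end{proof}

\section{Ten small groups}\label{small}

Element orders, conjugacy classes, power maps and maximal subgroups in this
section are taken from \cite{Atl}. We use two simple observations about a
simple group $K$ and $1\ne x\in K$.
\begin{itemize}
\item[(a)] If $k$ conjugates of $x$ generate a subgroup lying in a unique
maximal subgroup, then $k+1$ conjugates generate $K$.
\item[(b)] If $K=\langle x,y\rangle$ with $|y|=3$, then
$K=\langle x,x^y,x^{y^2}\rangle$, since this subgroup is normal.
\end{itemize}

\begin{lemma}\label{pair}
Let $p=13$ and $K=\PSL_3(3)$, $\PSL_4(3)$, ${}^3D_4(2)$ or ${}^2F_4(2)'$; or let
$(K,p)=(\PSL_5(2),31)$ or $(\Omega_8^-(2),17)$. Then $K$ is generated by two
conjugates of any element of order $p$.
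\end{lemma}

\begin{proof}
A Sylow $p$-subgroup $P$ has order $p$, and $t=|N_K(P):P|$ equals
$3,3,4,6,5,4$, respectively. There are at most three classes of maximal
subgroups $H$ of order divisible by $p$, and each has $|K:H|>3t^2$. By Sylow's
theorem $P$ lies in at most $t$ members of each class. Each such $H$ contains at
most $|H|/p$ conjugates of $P$, so together they contain fewer than
$|K|/(tp)=|K:N_K(P)|$. Any other conjugate generates $K$ with $P$.
\end{proof}

\subsection{$L=\PSL_3(3)$, $\PSL_4(3)$, $\PSL_5(2)$}
Here $d=16,26,75$, and \eqref{key} forces $m=13,13,31$, respectively. Lemma
\ref{pair} gives $\dim V\le2N$, which excludes the last two groups.

For $\PSL_3(3)$ we get $\dim V\le24$, so $\dim V=16$ \cite{Atl,MAtl}. If
$\ell\ne13$, the character value at $g$ is $\zeta+\zeta^3+\zeta^9$ with
$|\zeta|=13$, so $g$ has three eigenvalues of multiplicity $2$. If $\ell=13$,
we use the Green correspondence, as in \cite[Lemma 2.13]{DZ18}. The restriction
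of $V$ to $N_L(\langle g\rangle)=13{:}3$ is the sum of a projective module and
an indecomposable module, on which $g$ has a single Jordan block. So $g$ has
blocks of sizes $13$ and $3$. In neither case is $\phi(g)$ almost cyclic.

\subsection{$L=\Omega_8^-(2)$, $\Sp_8(2)$, $\Sp_{10}(2)$}
Here $d=33,35,155$. If $m=17$, then $g$ lies in a subgroup $\Omega_8^-(2)$ by
Sylow's theorem, and Lemmas \ref{gen} and \ref{pair} give $33\le32$. For
$\Sp_{10}(2)$, \eqref{key} leaves only $m=31$; then $h$ is regular semisimple,
and $155>3\cdot30$.

For the other two groups, \eqref{key} leaves $m\in\{5,7,8,9\}$. The element $h$
is not a transvection: otherwise $m=8$ and $g$ has exactly one Jordan block of
size $5$ on the natural module, which is impossible in a symplectic group. So
$\alpha(h)\le8$, and this excludes $m=5,8$.

If $m=7$ or $9$, then $g$ has six distinct eigenvalues of order $m$ on the
natural module. If the other two are not $1$, then $g$ is regular semisimple in
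$L$. Otherwise $g$ fixes a non-degenerate plane pointwise, so it preserves a
quadratic form of minus type and is regular semisimple in $\Omega_8^-(2)$. In
both cases Proposition \ref{reg} and Lemma \ref{gen} give $33\le3\nu(g)\le24$.

\subsection{$L=\Omega_7(3)$}
Here $d=27$, $\Aut L=\SO_7(3)$ and $m\in\{5,7,8,9,13\}$. If $m=7$, then $h$ is
regular semisimple, and $27>3\cdot6$. The group $L$ contains
$K=\Omega_6^+(3)\cong\PSL_4(3)$, whose non-trivial projective representations
have degree at least $26$. If $m=13$, we may assume that $h\in K$, and Lemmas
\ref{gen} and \ref{pair} give $26\le24$.

An element of order $9$ has Jordan type $(5,1,1)$ or $(7)$. If $m=5$ or $8$, or
$g$ has type $(5,1,1)$, then $h$ lies in $L$ and fixes a non-degenerate plane
pointwise. (For $m=5,8$, exactly four eigenvalues of $g$ have order $m$.) This
plane contains vectors of both non-zero norms, so we may again assume that
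$h\in K$. Proposition \ref{GS}(1) for $K$ and Lemma \ref{gen} give
$26\le4N\le24$.

The elements of type $(7)$ are conjugate in $\SO_7(3)$. They include the
$9$-cycles of a maximal subgroup $S_9$, since $A_9$ acts on the natural module
as on the non-trivial composition factor of its permutation module. The cycle
$(1\,2\dots9)$ and its conjugate by $(1\,2)$ generate $A_9$, which lies in no
maximal subgroup of $L$ other than $S_9$. By (a), $\alpha(g)\le3$, whence
$27\le3\nu(g)\le24$.

\subsection{$L={}^3D_4(2)$}
Here $d=25$, $m\in\{7,8,9,13\}$ and $h\in L$. Lemma \ref{pair} excludes $m=13$.
By \eqref{key} it suffices to show that $\alpha(h)\le4$ if $p=3,7$, and
$\alpha(h)\le5$ if $p=2$. The class $7D$ is regular semisimple, so Proposition
\ref{reg} applies to it.

The classes $2A$ and $3A$ meet a long root subgroup $\SL_2(2)$, and hence meet
$G_2(2)'\cong\PSU_3(3)$. The only maximal subgroup containing $G_2(2)'$ is
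$G_2(2)$. Proposition \ref{GS}(3) and (a) give the required bounds.

The remaining classes $2B$, $3B$, $7A$, $7B$, $7C$ meet the Levi factor
$S=\SL_2(8)$ of the maximal parabolic subgroup $QS$, where $Q=2^{1+8}$. By
Proposition \ref{GS}(2), two conjugates of $h$ generate $S$ (three if $p=2$).
As $S$ is irreducible on $Q/Z(Q)$, every proper subgroup of $QS$ containing $S$
lies in $Z(Q)\times S$. Since $S$ is not normal in $QS$, one more conjugate
gives $QS$, and another gives $L$.

\subsection{$L={}^2F_4(2)'$}\label{tits}
Here $d=26$ and $h\in L$. Lemma \ref{pair} excludes $m=13$, and otherwise
$N\le8$. So it suffices to show that $\alpha(x)\le3$ for every $x\in L$ of order
$2$, $3$ or $5$.

Elements of order $3$ or $5$ lie in a maximal subgroup $\PSL_2(25)$, and we
apply Proposition \ref{GS}(2) and (a). For the class $2A$ we apply (b), since
the standard generators of $L$ lie in $2A$ and $3A$ \cite{Web}. The class $2B$
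has $11700$ elements and contains the involutions of $\PSL_2(25)$, two of which
generate a dihedral group of order $26$. By the proof of Lemma \ref{pair}, this
group lies in at most $18$ maximal subgroups. These are of type $\PSL_2(25)$ or
$\PSL_3(3){:}2$, with $325$ or $351$ involutions. As $18\cdot351<11700$, some
element of $2B$ lies in none of them.

\subsection{$L=F_4(2)$}
Here $d=52$, and \eqref{key} leaves $m\in\{13,16,17,32\}$. If $m=13$ or $17$,
then $h$ is regular semisimple, and $52>3\cdot16$.

Let $m=16$ or $32$, so that $h\in L$. Of the four classes of involutions of
$L$, the outer automorphisms interchange $2A$ and $2B$, while $2C$ and $2D$ meet
the subgroup ${}^2F_4(2)'$. Elements of order $16$ in $L$ have their eighth
powers in $2C$. Since $g$ centralises $h$, it follows that $h\in2C\cup2D$, and
that $h\in2C$ if $m=32$. If $m=16$, then Subsection \ref{tits} and Lemma
\ref{gen} give $26\le3\cdot8$. If $m=32$, then $\alpha(h)\le3$ by (b), since
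the standard generators of $L$ lie in $2C$ and $3C$ \cite{Web}. This gives
$52\le3\cdot16$, the final contradiction.

\section{Proof of the Main Theorem}

Suppose that $L\notin\mathcal L$. If $V_{|L}$ had no Weil constituent, then $L$
would be one of the ten groups of Proposition \ref{ten}, all of which were
excluded in Section \ref{small}. So $L$ is one of the groups in (1), and
$V_{|L}$ has a Weil constituent. By Proposition \ref{W}, $\phi_{|L}$ is an
irreducible Weil representation and $g$ is inner-diagonal of order prime to
$r$. \qed

\end{document}
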